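\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\Sy{\mathbb S}
\def\bT{\mathbf T}\def\bG{\mathbf G}\def\bB{\mathbf B}\def\bD{\mathbf D}
\def\bE{\mathbf E}\def\bM{\mathbf M}\def\bN{\mathbf N}\def\bR{\mathbf R}
\def\bS{\mathbf S}\def\bH{\mathbf H}\def\bZ{\mathbf Z}\def\bY{\mathbf Y}
\def\bu{\boldsymbol u}\def\bv{\boldsymbol v}\def\bw{\boldsymbol w}
\def\by{\boldsymbol y}\def\bz{\boldsymbol z}\def\bef{\boldsymbol f}
\def\bg{\boldsymbol g}\def\bh{\boldsymbol h}\def\be{\boldsymbol e}
\def\beps{\boldsymbol\varepsilon}\def\bnu{\boldsymbol\nu}
\def\bSig{\boldsymbol\Sigma}\def\bPi{\boldsymbol\Pi}
\def\diver{\operatorname{div}}\def\dist{\operatorname{dist}}
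\def\dd{\,\mathrm d}\def\dx{\,\mathrm dx}
\def\ddt{\frac{\mathrm d}{\mathrm dt}}

\title{Global weak solutions to strain-limiting viscoelasticity\\
without radial structure: a sharp saturation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for a viscoelastic solid in which a linear
combination of strain and strain rate equals $\bG(\bT)$, where $\bT$ is the
stress and $\bG$ is the bounded gradient of a strictly convex function.
Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"ul and S\"uli obtained global weak solutions
with integrable stress for radial $\bG$. We show that every such law, radial or
not, has a unique relaxed solution, and we give four conditions under which it
is a weak solution. One contains the radial case. The others replace structure
by the rate $|\bT|^{-a}$ at which $\bG(\bT)$ approaches the boundary of its
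range. Under the usual bound on $D\bG$, weak solutions exist for $a\le2$: in two
dimensions for any shape of the range, and in all dimensions if the range is
smooth and the rate is exact. The exponent $2$ is optimal. For each $a>2$ we
construct a smooth isotropic law for which the stress concentrates on an
interior hypersurface and no weak solution exists.
\end{abstract}

\noindent\textit{Keywords:} nonlinear viscoelasticity, strain-limiting theory,
weak solution, stress concentration.

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let
$T,\alpha,\beta>0$, and put $Q:=(0,T)\times\Omega$. We write $\Sy$ for the
symmetric $d\times d$ matrices with the Frobenius product, and $\beps(\bu)$ for
the symmetric gradient. The problem is to find a displacement $\bu:Q\to\R^d$
and a stress $\bT:Q\to\Sy$ such that
\begin{subequations}\label{model}
\begin{alignat}{2}
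\partial_{tt}\bu-\diver\bT&=\bef&&\quad\text{in }Q,\label{mom}\\
\alpha\beps(\bu)+\beta\beps(\partial_t\bu)&=\bG(\bT)&&\quad\text{in }Q,\label{law}\\
\bu(0)=\bu_0(0),\quad\partial_t\bu(0)&=\partial_t\bu_0(0)&&\quad\text{in }\Omega,\label{init}\\
\bu&=\bu_0&&\quad\text{on }(0,T)\times\partial\Omega.
\end{alignat}
\end{subequations}
Our standing assumption on the constitutive law is
\begin{equation}\tag{A}\label{A}
\bG=\nabla F\text{ is bounded},\qquad F\in C^1(\Sy)\text{ is strictly convex},
\qquad F(\mathbf0)=0,\quad\bG(\mathbf0)=\mathbf0.
\end{equation}
Let $F^*\ge0$ be the convex conjugate of $F$. By \cite[\S26]{Ro70}, $\bG$ is a
homeomorphism onto the bounded open convex set
$K:=\bG(\Sy)=\operatorname{int}\{F^*<\infty\}$, and $\bT\in\partial F^*(\bB)$
if and only if $\bB=\bG(\bT)$. We set $\delta(\bB):=\dist(\bB,\partial K)$.
Some results also use the condition
\begin{equation}\tag{U}\label{U}
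\bG\text{ is locally Lipschitz and }|D\bG(\bT)|\le C(1+|\bT|)^{-1}\text{ a.e.}
\end{equation}
With $\bE:=\alpha\beps(\bu_0)+\beta\partial_t\beps(\bu_0)$, we assume of the data that
\begin{equation}\tag{D}\label{D}
\begin{gathered}
\bef\in L^2(Q),\qquad
\bu_0\in W^{1,\infty}(0,T;W^{1,2}(\Omega))\cap W^{2,1}(0,T;L^2(\Omega)),\\
\bE\text{ takes its values in a compact subset of }K,\\
\partial_{tt}\bu_0\in L^2((\tau,T)\times\Omega),\quad
\partial_t\bE\in L^\infty((\tau,T)\times\Omega)\quad\text{for all }\tau>0.
\end{gathered}
\end{equation}
The second line is the safety strain condition.

Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"ul and S\"uli \cite{BPSS} proved that
\eqref{model} has a unique weak solution with $\bT\in L^1(Q)$ when
\begin{equation}\label{rad}
F(\bT)=\phi(|\bT|),\qquad\phi\in C^2,\qquad\phi''(s)\le C(1+s)^{-1}.
\end{equation}
Their assumptions on the data give \eqref{D}: their bound on
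$\partial_{tt}\beps(\bu_0)$ and the boundedness of $\bE$ imply the bound on
$\partial_t\bE$, and the local square integrability of $\partial_{tt}\bu_0$ is
used in their time regularity estimate. This paper asks how far the radial
structure \eqref{rad} can be removed.

\subsection{Statement of the main results}

We call $\bu$ \emph{admissible} if it satisfies \eqref{init} and
\[
\bu\in C^1([0,T];L^2(\Omega))\cap W^{2,2}_{loc}(0,T;L^2(\Omega)),\qquad
\bu-\bu_0\in W^{1,\infty}(0,T;W^{1,2}_0(\Omega)).
\]
A \emph{weak solution} is a pair $(\bu,\bT)$, with $\bu$ admissible and
$\bT\in L^1(Q;\Sy)$, such that \eqref{law} holds a.e.\ and \eqref{mom} holds in
$\mathcal D'(\Omega)$ for a.e.\ $t$. By Lemma~\ref{dens} below, test functions in
$W^{1,\infty}_0(\Omega)$ are then allowed, as in \cite{BPSS}.

Define a convex lower semicontinuous functional on $L^2(\Omega;\R^d)$ by
\[
\Phi^t(\bz):=\int_\Omega F^*(\bE(t)+\beps(\bz))\dx
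\quad\text{if }\bz\in W^{1,2}_0(\Omega),\qquad\Phi^t(\bz):=\infty\quad\text{otherwise}.
\]
An admissible $\bu$ is a \emph{relaxed solution} if, for a.e.\ $t$,
\begin{equation}\label{rel}
\bg(t)\in\partial\Phi^t(\bw(t)),\quad\text{where}\quad
\bg:=\bef-\partial_{tt}\bu,\quad
\bw:=\alpha(\bu-\bu_0)+\beta\partial_t(\bu-\bu_0).
\end{equation}

\begin{theorem}\label{T1}
Assume \eqref{A} and \eqref{D}. Then there is a unique relaxed solution $\bu$,
and \eqref{law} holds a.e.\ for a unique $\bT\in L^1(Q;\Sy)$. For a.e.\ $t$
there is a finite $\Sy$-valued measure $\bM(t)$, singular with respect to
Lebesgue measure, such that
\[
\partial_{tt}\bu-\diver(\bT+\bM)=\bef\quad\text{in }\mathcal D'(\Omega).
\]
A weak solution exists if and only if $\diver\bM(t)=\mathbf0$ for a.e.\ $t$,
and it is then equal to $(\bu,\bT)$.
\end{theorem}

\begin{theorem}\label{T2}
Assume \eqref{A} and \eqref{D}. Problem \eqref{model} has a unique weak
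solution if one of the following conditions holds.
\begin{itemize}
\item[\rm(H1)] $\delta(\bG(\bT))\ge c(1+|\bT|)^{-1/(d-1)}$ for all $\bT$.
\item[\rm(H2)] \eqref{U} holds and
$\delta(\bG(\bT))\ge c(1+|\bT|)^{-2/(d-1)}$ for all $\bT$.
\item[\rm(H3)] \eqref{U} holds, $\partial K$ is of class $C^{1,1}$, and for
some $a\in(0,2]$ and all $\bT$,
\[c(1+|\bT|)^{-a}\le\delta(\bG(\bT))\le C(1+|\bT|)^{-a}.\]
\item[\rm(H4)] \eqref{U} holds and there is a Lipschitz map
$\bN:\overline K\to\Sy$ with $\bT/|\bT|=\bN(\bG(\bT))$ for all large $|\bT|$.
\end{itemize}
\end{theorem}

Condition (H4) contains \eqref{rad}: $K$ is then a ball, and we take
$\bN(\bB)=\bB/|\bB|$ near $\partial K$. It also covers the laws obtained by
replacing $|\cdot|$ in \eqref{rad} with any $C^2$ norm whose unit sphere has
positive curvature. Conditions (H1)--(H3) assume no symmetry and say nothing
about the direction of $\bG(\bT)$. Under (H1), $\bG$ need not be differentiable
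and $K$ may have faces and edges, as happens when the volumetric and deviatoric
strains are limited separately.

Some condition is needed, even for smooth isotropic laws.

\begin{theorem}\label{T3}
Let $d\ge2$ and $a>2$. There is an isotropic $F\in C^\infty(\Sy)$ satisfying
\eqref{A}, for which $K$ is the open unit ball and
\begin{equation}\label{ell}
\frac{c\,\mathrm{Id}}{(1+|\bT|)^{1+a}}\le D\bG(\bT)\le\frac{C\,\mathrm{Id}}{1+|\bT|},
\qquad\frac{c}{(1+|\bT|)^{a}}\le\delta(\bG(\bT))\le\frac{C}{(1+|\bT|)^{a}},
\end{equation}
with the following property. There are a ball $\Omega$, a time-independent
$\bu_0\in C^\infty(\overline\Omega)$ and $\bef\in L^2(Q)$, satisfying \eqref{D},
for which \eqref{model} has no weak solution. Moreover, $\bG^{-1}$ can be
chosen arbitrarily close, uniformly on $K$, to the radial map
$\bB\mapsto(1-|\bB|^2)^{-1/a}\bB$.
\end{theorem}

Let $\mathcal G_a$ be the class of laws satisfying \eqref{A}, \eqref{U} and
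$\delta(\bG(\bT))\ge c(1+|\bT|)^{-a}$. Let $\mathcal G_a^*$ be the subclass for
which $\partial K\in C^{1,1}$ and also $\delta(\bG(\bT))\le C(1+|\bT|)^{-a}$.
Theorems~\ref{T2} and~\ref{T3} give the exact threshold.

\begin{corollary}
In every dimension $d\ge2$, problem \eqref{model} has a weak solution for all
$\bG\in\mathcal G_a^*$ and all data satisfying \eqref{D} if and only if $a\le2$.
For $d=2$ the same is true of $\mathcal G_a$.
\end{corollary}

For $d\ge3$ the threshold for the larger class $\mathcal G_a$ lies in
$[2/(d-1),2]$, and we have not determined it. Nor do we claim that the exponent
in (H1) is optimal.

\subsection{Relevance to limiting strain models and earlier work}

Relation \eqref{law} belongs to Rajagopal's implicit constitutive theory
\cite{Ra03}; see \cite{BPSS} for its derivation. The prototype is
$\bG(\bT)=\bT(1+|\bT|^a)^{-1/a}$, which lies in $\mathcal G_a^*$. For this law,
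the periodic problem was solved in \cite{BPSSper}, a scalar parabolic analogue
in \cite{BHM}, and a phase-field fracture model in \cite{Pa}. These works also
obtain higher integrability of the stress for small $a$.

The closest result for nonradial laws concerns the steady problem. Beck,
Bul\'{\i}\v{c}ek, M\'alek and S\"uli \cite{BBMS} discuss its relaxation to
measure-valued stresses. They exclude interior concentration under \eqref{U},
a lower bound on $D\bG$, and an asymptotic Uhlenbeck condition, which requires
$\bT$ to be quantitatively close to a multiple of $\bG(\bT)$.
Lemma~\ref{dir} shows that under (H3) an estimate of this kind, with the normal
to $\partial K$ in place of $\bG(\bT)$, follows from monotonicity. The steady
example in Section~\ref{S5} shows that their structural condition cannot simply
be omitted. Section~\ref{S43} uses their idea of truncating the stress and
integrating by parts. We combine it with a commutator estimate in the spirit of
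\cite{DL}, and we tie the mollification scale to the truncation level. This is
what removes the lower bound on $D\bG$ and reaches $a=2$.

The value $a=2$ corresponds to the ellipticity exponent $1+a=3$ in the Sobolev
regularity theory of bounded minimizers of functionals with linear growth
\cite{Bi,BS,BEG}. Gmeineder \cite{Gm} recently proved that this exponent is
sharp for autonomous functionals on $BV$, and his result is the closest
counterpart of Theorem~\ref{T3} that we know. It concerns the gradient of a
minimizer. Here the singular object is a symmetric stress, the law is
isotropic, and the data must satisfy the safety strain condition. Our
construction does not use \cite{Gm}.

Section~\ref{S2} constructs the relaxed solution. Section~\ref{S3} contains the
regularity estimates and completes the proof of Theorem~\ref{T1}.
Theorems~\ref{T2} and~\ref{T3} are proved in Sections~\ref{S4} and~\ref{S5}.

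\section{Relaxed solutions: proof of Theorem~\ref{T1}}\label{S2}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of
$L^2(\Omega)$, and a prime for $\partial_t$. With $\by:=\bu-\bu_0$ we have
$\bw=\alpha\by+\beta\by'$, and therefore
\begin{equation}\label{yw}
\by(t)=\frac1\beta\int_0^te^{-\alpha(t-s)/\beta}\bw(s)\dd s,\qquad
\bg=\bh-\frac{\bw'}\beta,\qquad\bh:=\bef-\bu_0''+\frac\alpha\beta\by'.
\end{equation}
In particular, $\|\by'(t)\|\le C\sup_{s\le t}\|\bw(s)\|$. By \eqref{D}, $F^*$ is
bounded on a uniform neighbourhood of the values of $\bE$. Fenchel's inequality
at $\bE+c\bT/|\bT|$ thus gives
\begin{equation}\label{coer}
F(\bT)-\bT\cdot\bE\ge c|\bT|-C\qquad\text{for all }\bT\in\Sy.
\end{equation}

\subsection{Galerkin approximation and uniform bounds}

We regularize as in \cite{BPSS}. Let $F_n:=F+|\cdot|^2/(2n)$ and
$\bG_n:=\nabla F_n$. Then $\nabla F_n^*=\bG_n^{-1}$ is Lipschitz, $F_n^*$ has
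quadratic growth, and $0\le F_n^*\uparrow F^*$. Define $\Phi_n^t$ like
$\Phi^t$, with $F_n^*$ in place of $F^*$. It is continuous on $W^{1,2}_0$ and,
by Korn's inequality, lower semicontinuous on $L^2$.

Let $V_m$ be increasing finite-dimensional spaces with dense union in
$W^{1,2}_0$. We seek $\by\in W^{2,1}(0,T;V_m)$ with
$\by(0)=\by'(0)=\mathbf0$ and
\begin{equation}\label{gal}
\int_\Omega\bT\cdot\beps(\bz)\dx=(\bg,\bz)\quad\text{for all }\bz\in V_m,
\qquad\bT:=\bG_n^{-1}(\bE+\beps(\bw)).
\end{equation}
This is a globally Lipschitz system of ordinary differential equations, so it
is solvable on $[0,T]$. The constants below are independent of $m$ and $n$.

Take $\bz=\bw$. From $\bT\cdot\bG_n(\bT)=F_n(\bT)+F_n^*(\bG_n(\bT))$ and
\eqref{coer} we get
\begin{equation}\label{en}
\Phi_n^t(\bw)+c\|\bT\|_{L^1}+\frac{\|\bT\|^2}{2n}\le C+(\bg,\bw)
=C+(\bh,\bw)-\frac1{2\beta}\ddt\|\bw\|^2.
\end{equation}
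Gr\"onwall's lemma and the identity $\beps(\bw)=\bG(\bT)+\bT/n-\bE$ yield
\begin{equation}\label{b1}
\|\bw(t)\|^2\le Ct+C\Big(\int_0^t\|\bef-\bu_0''\|\dd s\Big)^2,\qquad
\int_0^T\Phi_n^t(\bw)+\|\bw\|_{W^{1,2}}^2\dd t\le C.
\end{equation}
Hence \eqref{en} also gives $\|\bT\|_{L^1}\le C(1+\|\bh\|+\|\bw'\|)$. Taking
$\bz=\bw'$, we find for $t>\tau$ that
\[
\ddt\Phi_n^t(\bw)+\frac{\|\bw'\|^2}\beta=(\bh,\bw')+\int_\Omega\bT\cdot\bE'\dx
\le\frac{\|\bw'\|^2}{2\beta}+C_\tau(1+\|\bh\|^2).
\]
We multiply by $t-\tau$, integrate, and use \eqref{b1} to obtain
\begin{equation}\label{b2}
\int_{2\tau}^T\|\bw'\|^2\dd t\le C_\tau.
\end{equation}

\subsection{Passage to the limit}

By \eqref{gal} and convexity,
\begin{equation}\label{vi}
\Phi_n^t(\bz)\ge\Phi_n^t(\bw)+(\bg,\bz-\bw)\qquad\text{for all }\bz\in V_m.
\end{equation}
We let first $m\to\infty$ and then $n\to\infty$, using the same argument twice.

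Let $(\bw_j,\bg_j)$ denote the sequence in question. By \eqref{b1}, \eqref{b2}
and the Aubin--Lions lemma, a subsequence satisfies $\bw_j\to\bw$ in $L^2(Q)$
and $\bw_j(t)\to\bw(t)$ in $L^2(\Omega)$ for a.e.\ $t$. Also
$\bg_j\rightharpoonup\bg$ in $L^2((\tau,T)\times\Omega)$ for every $\tau>0$.
The limits satisfy \eqref{yw} and the same bounds on $\bw$. In particular,
$\bw\in C([0,T];L^2)$ and $\bw(0)=\mathbf0$.

By Mazur's lemma, convex combinations $\sum_{j\ge l}\theta_{lj}\bg_j$ converge
strongly to $\bg$ as $l\to\infty$. Moreover,
$\sum_j\theta_{lj}(\bg_j,\bw_j-\bw)\to0$ in $L^1(\tau,T)$. Along a subsequence,
both convergences hold for a.e.\ $t$. At such times we form the same
combinations of \eqref{vi} and use lower semicontinuity.

In the first limit this gives \eqref{vi} for $\bz\in\bigcup_mV_m$, and then for
all $\bz\in W^{1,2}_0$ by continuity. In the second limit, since
$\Phi_k^t\le\Phi_n^t\le\Phi^t$ for $k\le n$, it gives
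$\Phi^t(\bz)\ge\Phi_k^t(\bw)+(\bg,\bz-\bw)$ for every $k$. Monotone convergence
proves \eqref{rel}. Thus $\bE+\beps(\bw)\in\overline K$ a.e., so
$\bw\in L^\infty(0,T;W^{1,2}_0)$ and $\bu=\bu_0+\by$ is admissible.

\subsection{Identification of the stress}

Let $X:=\{\bz\in W^{1,2}_0(\Omega):\beps(\bz)\in L^\infty(\Omega)\}$, and let
$\sigma(\bS):=\sup_{\bB\in K}\bS\cdot\bB$. Fix a time at which \eqref{rel}
holds, and put
\[
\bv:=\alpha\bu+\beta\bu',\qquad\bD:=\beps(\bv)=\bE+\beps(\bw).
\]
The next lemma is an instance of Rockafellar's duality in $L^\infty$ \cite{Ro71}.

\begin{lemma}\label{stress}
There are $\bT\in L^1(\Omega;\Sy)$ and $\Lambda\in L^\infty(\Omega;\Sy)^*$ such
that $\bD=\bG(\bT)$ a.e.,
\begin{equation}\label{eqL}
\int_\Omega\bT\cdot\beps(\bz)\dx+\langle\Lambda,\beps(\bz)\rangle=(\bg,\bz)
\qquad\text{for all }\bz\in X,
\end{equation}
and $c\|\bT\|_{L^1}\le C+(\bg,\bw)$. If $\bM=\bnu|\bM|$ is the measure
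representing $\Lambda$ on $C_0(\Omega;\Sy)$, then
\begin{equation}\label{align}
\langle\Lambda,\varphi\bD\rangle\ge\int_\Omega\varphi\,\sigma(\bnu)\dd|\bM|
\qquad\text{for all }\varphi\in C_c(\Omega;[0,1]).
\end{equation}
\end{lemma}

\begin{proof}
The functional $J(\bB):=\int_\Omega F^*(\bB)\dx$ on $L^\infty$ is convex, and
it is continuous at $\bE$. By Korn's inequality, $\beps(\bz)\mapsto(\bg,\bz)$ is
a bounded linear functional on $\beps(X)$. By \eqref{rel}, the Hahn--Banach
theorem and the sum rule for subdifferentials, some element of $\partial J(\bD)$
extends this functional. The Yosida--Hewitt theorem \cite{YH} splits this
element as $\bT+\Lambda$, where $\bT\in L^1$ and
$\langle\Lambda,\bB\rangle=\langle\Lambda,1_{A_j}\bB\rangle$ for all $\bB$ and
for a decreasing sequence of sets with $|A_j|\to0$. This gives \eqref{eqL}.

In the subgradient inequality, first change $\bD$ only outside $A_j$. This
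shows that $\bT\in\partial F^*(\bD)$ a.e., that is, $\bD=\bG(\bT)$. Next,
replace $\bD$ by $\bB$ on $A_j$ and let $j\to\infty$. This shows that
\[
\langle\Lambda,\bB-\bD\rangle\le0\qquad\text{whenever }J(\bB)<\infty.
\]
The choice $\bB=\bE$, together with \eqref{eqL} for $\bz=\bw$ and \eqref{coer},
gives the bound on $\bT$. Finally, take $\bB=\bD+\varphi(\bY-\bD)$, where $\bY$
is continuous with values in a compact subset of $K$. The supremum over $\bY$
gives \eqref{align}.
\end{proof}

The function $\bT=\bG^{-1}(\bD)$ is measurable on $Q$. By \eqref{yw}, the
integral of $(\bg,\bw)$ over $(\tau,T-\tau)$ is bounded uniformly in $\tau$.
Hence $\bT\in L^1(Q)$. By \eqref{eqL}, $-\diver(\bT+\bM)=\bg$ in
$\mathcal D'(\Omega)$.

\subsection{Uniqueness of solutions}

Let $\by$ and $\bw$ now denote the differences of the corresponding quantities
for two relaxed solutions. Monotonicity of $\partial\Phi^t$ gives
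$(\by'',\bw)\le0$, so
\[
\ddt\|\bw\|^2\le2\alpha(\by',\bw)\le C\sup_{s\le t}\|\bw(s)\|^2.
\]
Since $\bw$ is continuous and $\bw(0)=\mathbf0$, we get $\bw=\mathbf0$ and
$\by=\mathbf0$. To compare with weak solutions we need a density statement;
compare \cite[Lemma~A.3]{BBMS}.

\begin{lemma}\label{dens}
If $\bS\in L^1(\Omega;\Sy)$ and $-\diver\bS=\bg\in L^2(\Omega)$, then
$\int_\Omega\bS\cdot\beps(\bz)\dx=(\bg,\bz)$ for all $\bz\in X$.
\end{lemma}

\begin{proof}
Extend $\bz$ by zero. By Korn's inequality it is continuous, and
\[
|(\bz(x)-\bz(y))\cdot(x-y)|\le\|\beps(\bz)\|_{L^\infty}|x-y|^2.
\]
If $x\in\Omega$ and $r=\dist(x,\partial\Omega)$, then $B_{2r}(x)\setminus\Omega$
contains a ball of radius $cr$. Letting $y$ range over that ball gives
$|\bz(x)|\le Cr$. So, for standard cut-offs $\chi_j\uparrow1$, the strains
$\beps(\chi_j\bz)$ are uniformly bounded and converge a.e.\ to $\beps(\bz)$.
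Test with mollifications of $\chi_j\bz$ and use dominated convergence.
\end{proof}

By Lemma~\ref{dens} and the convexity of $F^*$, every weak solution is a relaxed
solution. This proves Theorem~\ref{T1}, except for the singularity of $\bM$,
which is part of Lemma~\ref{main} below.

\section{Regularity estimates}\label{S3}

In this section and the next, time is fixed and we keep the notation of
Lemma~\ref{stress}. We put
\[
\bSig:=\bT\dx+\bM,\qquad\mu:=|\bT|\dx+|\bM|.
\]
Constants may depend on the solution and on subdomains. We start with two
consequences of \eqref{U}.

\begin{lemma}\label{breg}
Assume \eqref{U}. For $\bS\in\Sy$ and $\bB\in K$,
\begin{equation}\label{B1}
F^*(\bB)-F^*(\bG(\bS))-\bS\cdot(\bB-\bG(\bS))\ge c(1+|\bS|)|\bB-\bG(\bS)|^2.
\end{equation}
For $|\bS|=1$ the limit $\bG^\infty(\bS):=\lim_{s\to\infty}\bG(s\bS)$ exists
and lies in $\partial K$, and
\begin{equation}\label{B2}
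\sigma(\bS)-\bS\cdot\bB\ge c|\bB-\bG^\infty(\bS)|^2.
\end{equation}
\end{lemma}

\begin{proof}
The left-hand side of \eqref{B1} is the supremum over $\bY\in\Sy$ of
\[
(\bB-\bG(\bS))\cdot\bY-\big[F(\bS+\bY)-F(\bS)-\bG(\bS)\cdot\bY\big].
\]
If $|\bY|\le(1+|\bS|)/2$, the bracket is at most $C|\bY|^2/(1+|\bS|)$. The
choice $\bY=c(1+|\bS|)(\bB-\bG(\bS))$, with $c$ small, proves \eqref{B1}.

Apply \eqref{B1} to $s\bS$, divide by $s$ and use $F^*\ge0$. Every limit point
$\bB_\infty$ of $\bG(s\bS)$ then satisfies
$\bS\cdot(\bB_\infty-\bB)\ge c|\bB-\bB_\infty|^2$ for all $\bB\in K$. So
$\bB_\infty$ is the unique maximizer of $\bB\mapsto\bS\cdot\bB$ on
$\overline K$, and \eqref{B2} follows.
\end{proof}

\subsection{Spatial regularity}

Let $\rho(x):=|\partial B_1|^{-1}|x|^{1-d}1_{B_1}(x)$ and
$\rho_r:=r^{-d}\rho(\cdot/r)$. A subscript $r$ on $\bv$ or $\bD$ denotes
convolution with $\rho_r$. This kernel is chosen so that, whenever
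$B_r(x)\Subset\Omega$,
\begin{equation}\label{poinc}
|\bv(x)-\bv_r(x)|\le Cr\int\rho_r(x-y)|\bD(y)-\bB|\dd y
\qquad\text{for every }\bB\in\Sy.
\end{equation}
Indeed, the field $P(x):=(1-|x|/r)|\partial B_1|^{-1}|x|^{-d}x\,1_{B_r}(x)$ is
an odd gradient. It satisfies $|P|\le r\rho_r$, and its divergence is the Dirac
mass minus $\rho_r$. Hence
\[
(\bv-\bv_r)_i=\sum_jP_j*\partial_jv_i=2\sum_jP_j*D_{ij}-P_i*\operatorname{tr}\bD.
\]
Since $\int P=0$, we may subtract $\bB$ from $\bD$, which gives \eqref{poinc}.
The same formula shows that $\bv-\bv_r$ is continuous. So is $\bD_r$.

\begin{lemma}\label{main}
The measure $\bM$ is singular. For every open $U\Subset\Omega$ and all small $r$,
\begin{equation}\label{M1}
\int_U\rho_r*\delta(\bD)\dd|\bM|\le Cr^k,
\end{equation}
where $k=1$ in general and $k=2$ under \eqref{U}.

Assume \eqref{U}, and let $\mathcal N$ be a Lebesgue null Borel set carrying
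$\bM$. Put $\overline\bD:=\bG^\infty(\bnu)$ on $\mathcal N$ and
$\overline\bD:=\bD$ elsewhere. Then
\begin{equation}\label{M2}
\int_U o_r^2\dd\mu\le Cr^2,\qquad\text{where }
o_r(x):=\int\rho_r(x-y)|\bD(y)-\overline\bD(x)|\dd y.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi\in C_c^\infty(\Omega;[0,1])$ with $\varphi=1$ on $U$, and test
\eqref{eqL} with $\varphi^2(\bv-\bv_r)\in X$. Write
\[
\bT(x)\cdot(\bD(x)-\bD(y))=\mathcal B(x,y)+F^*(\bD(x))-F^*(\bD(y)).
\]
Here $\mathcal B\ge0$ is the left-hand side of \eqref{B1} with $\bS=\bT(x)$ and
$\bB=\bD(y)$. Since $\rho$ is even and $F^*(\bD)\in L^1$,
\[
\int\varphi^2\big(F^*(\bD)-\rho_r*F^*(\bD)\big)\dx
=\int(\varphi^2-\rho_r*\varphi^2)F^*(\bD)\dx=O(r^2).
\]
On continuous fields with compact support, $\Lambda$ acts as $\bM$. Using
\eqref{align}, we therefore obtain
\begin{equation}\label{cacc}
\begin{aligned}
I_r&:=\iint\varphi^2(x)\rho_r(x-y)\mathcal B(x,y)\dd y\dx
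+\int\varphi^2\big(\sigma(\bnu)-\bnu\cdot\bD_r\big)\dd|\bM|\\
&\le Cr^2+\int\varphi^2|\bg||\bv-\bv_r|\dx+C\int\varphi|\bv-\bv_r|\dd\mu.
\end{aligned}
\end{equation}
By \eqref{poinc}, $I_r\le Cr$. Since $\sigma(\bnu)-\bnu\cdot\bB\ge\delta(\bB)$
for $\bB\in K$, this gives \eqref{M1} with $k=1$. Now
$\rho_r*\delta(\bD)\to\delta(\bD)>0$ Lebesgue a.e. By Fatou's lemma, $\bM$ has
no absolutely continuous part.

Under \eqref{U}, Lemma~\ref{breg} and Jensen's inequality give
$\int\varphi^2o_r^2\,(\mathrm dx+\mathrm d\mu)\le CI_r$. By \eqref{poinc} with
$\bB=\overline\bD(x)$, we have $|\bv-\bv_r|\le Cr\,o_r$. Hence \eqref{cacc} and
the Cauchy--Schwarz inequality give $I_r\le Cr^2+CrI_r^{1/2}$. Thus
$I_r\le Cr^2$, which proves the remaining claims.
\end{proof}

\subsection{The size of the singular set}

Near most points of the singular set the strain is almost saturated, so $|\bT|$
is large there. Since $\bT$ is integrable, that set must be thin. To quantify
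this, put
\[
\vartheta(s):=\min_{|\bS|\le s}\delta(\bG(\bS))>0,
\]
and note that $\vartheta(s)\to0$ as $s\to\infty$.

\begin{lemma}\label{thin}
Let $U\Subset\Omega$ be open. For all $s>0$ and all small $r$ there is a Borel
set $S\subset U$ such that
\[
|\bM|(U\setminus S)\le\frac{Cr^k}{\vartheta(s)},\qquad
|S+B_r|\le2\,|\{|\bT|>s\}|.
\]
\end{lemma}

\begin{proof}
Let $S:=\{x\in U:\rho_{2r}*\delta(\bD)(x)\le c_d\vartheta(s)\}$. The first bound
follows from \eqref{M1}. We have $\rho_{2r}\ge cr^{-d}$ on $B_{2r}$. So, if
$c_d$ is small, the mean of $\delta(\bD)$ over $B_r(y)$ is at most
$\vartheta(s)/2$ for every $y\in S+B_r$. At least half of each such ball then
lies in $\{\delta(\bD)<\vartheta(s)\}\subset\{|\bT|>s\}$. Integration over $y$
gives the second bound.
\end{proof}

\section{Integrable stress: proof of Theorem~\ref{T2}}\label{S4}

By Theorem~\ref{T1}, it suffices to prove that $-\diver\bT=\bg$ at the fixed time.

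\subsection{The cases (H1) and (H2)}

Here $\vartheta(s)\ge cs^{-k/(d-1)}$ for $s\ge1$, and we show that
$\bM=\mathbf0$. Fix $U$ and $\eta>0$, and apply Lemma~\ref{thin} with
$r=\eta s^{-1/(d-1)}$. As $s\to\infty$,
\[
|\bM|(U\setminus S)\le C\eta^k,\qquad|S+B_r|=o(1/s)=o(r^{d-1}).
\]
So $S$ is covered by $o(1/r)$ balls of radius $2r$. Taking $\eta=2^{-j}$ and $s$
large, we obtain sets $S_j$ with $|\bM|(U\setminus S_j)\le C2^{-j}$, whose
projections on the coordinate axes have outer measure at most $2^{-j}$. By the
Borel--Cantelli lemma, $\bM$ is concentrated in $U$ on the set $\liminf_jS_j$,
whose projections are null.

It is known that a field with integrable divergence cannot charge such a set;
compare \cite{Si}. Here is the argument. Let $A$ be a compact subset of
$\liminf_jS_j$, and let $A_i$ be its $i$th projection. Choose
$\chi_j\in C_c^\infty(\R;[0,1])$ with bounded supports and
$\chi_j\to1_{A_i}$ pointwise. The primitives $h_j(t):=\int_{-\infty}^t\chi_j$
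tend to zero uniformly. Testing $-\diver\bSig=\bg$ with $h_j(x_i)\bz(x)$, where
$\bz\in C_c^\infty(\Omega;\R^d)$, gives in the limit
\[
\int1_{A_i}(x_i)\,\bz\cdot\mathrm d(\bSig\be_i)=0.
\]
So every column of $\bSig$ vanishes on $A$ as a measure. Since $|A|=0$, we get
$|\bM|(A)=0$. Hence $\bM=\mathbf0$.

\subsection{The direction of the stress}

Given a map $\bN:\overline K\to\Sy$, we write $\bR(\bS):=\bS-|\bS|\bN(\bG(\bS))$.

\begin{lemma}\label{dir}
Under {\rm(H3)} there is a Lipschitz map $\bN$ such that
\[
|\bR(\bS)|\le C\omega(|\bS|),\qquad\text{where }
\omega(t):=(e+t)^{1-a/2}\big(\log(e+t)\big)^{a/2}.
\]
\end{lemma}

\begin{proof}
The signed distance to $\partial K$ is $C^{1,1}$ near $\partial K$. Let
$\bN:=-\nabla\delta$ in a strip $\{\delta\le\delta_0\}$, and extend it to a
Lipschitz map on $\overline K$. Write $\bS(\bB):=\bG^{-1}(\bB)$, so that
$|\bS(\bB)|\le C\delta(\bB)^{-1/a}$. Let $\bS^\perp(\bB)$ be the component of
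$\bS(\bB)$ orthogonal to $\bN(\bB)$, and put
\[
\Xi(s):=\max\{|\bS^\perp(\bB)|:s\le\delta(\bB)\le\delta_0\}.
\]
Let $s$ be small, let $s\le\delta(\bB)\le2s$, and suppose that
$\bS^\perp(\bB)\ne\mathbf0$. Set $\bY:=\bS^\perp(\bB)/|\bS^\perp(\bB)|$ and
\[
\bB':=\bB+\sqrt s\,\bY-Ls\,\bN(\bB).
\]
Taylor's formula gives $\delta(\bB')=\delta(\bB)+Ls+O(s+L^2s^2)$. So for a large
fixed $L$ and small $s$, we have $\bB'\in K$ and $2s\le\delta(\bB')\le\delta_0$.
The monotonicity inequality $(\bS(\bB')-\bS(\bB))\cdot(\bB'-\bB)\ge0$ yields
\[
|\bS^\perp(\bB)|\le\bS(\bB')\cdot\bY+Cs^{1/2-1/a}\le\Xi(2s)+Cs^{1/2-1/a}.
\]
In the last step we used
$|\bN(\bB')\cdot\bY|=|(\bN(\bB')-\bN(\bB))\cdot\bY|\le C\sqrt s$.

Thus $\Xi(s)\le\Xi(2s)+Cs^{1/2-1/a}$. Summing over dyadic scales gives
$\Xi(s)\le Cs^{1/2-1/a}$ if $a<2$, and $\Xi(s)\le C\log(1/s)$ if $a=2$. The
lower bound in (H3) then gives $|\bS^\perp|\le C\omega(|\bS|)$ in the strip.

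Finally, $\bS(\bB)\cdot\bB\ge0$, and $\bB\cdot\bN(\bB)\ge c$ near $\partial K$
because $\mathbf0\in K$. Hence $\bS\cdot\bN\ge-C|\bS^\perp|$ there, which
implies $|\bR|\le C|\bS^\perp|$. Away from $\partial K$ the stress is bounded.
\end{proof}

\subsection{Validity of the equation under (H3) and (H4)}\label{S43}

In both cases $\bR(\bS)=o(|\bS|)$ as $|\bS|\to\infty$. Hence
$\bN(\bG^\infty(\bnu))=\bnu$, and
\begin{equation}\label{dec}
\bSig=\bN(\overline\bD)\,\mu+\bR(\bT)\dx.
\end{equation}
Fix $\bz\in C_c^\infty(\Omega;\R^d)$, open sets
$\operatorname{supp}\bz\subset V\Subset U\Subset\Omega$, and $\eta\in(0,1)$.
Constants will not depend on $\eta$ or $s$. Since $\bT\in L^1$ and
$\int^\infty\mathrm ds/(s\log s)=\infty$, there is a sequence $s\to\infty$ along
which $s\log s\,|\{|\bT|>s\}|\to0$. All limits below are taken along it. Set
\[
\lambda:=s\log s,\qquad r:=\eta\sqrt{\vartheta(s)}\to0.
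\]
A superscript $r$ denotes convolution with $\kappa_r=r^{-d}\kappa(\cdot/r)$,
where $\kappa=c(1-|x|^2)_+^4$ has unit mass. Put
\[
m:=\mu^r,\qquad\widetilde m(x):=r^{-d}\mu(B_r(x)),\qquad
A:=\{x\in V:m>\lambda\},\qquad A':=A\cap\{m<2\lambda\}.
\]
Since $|\nabla\kappa|\le C\kappa^{3/4}$, H\"older's inequality and Fubini's
theorem give
\begin{equation}\label{gradm}
|\nabla m|\le Cr^{-1}m^{3/4}\widetilde m^{1/4},\qquad\int_V\widetilde m\dx\le C.
\end{equation}

\medskip\noindent\emph{Step 1: the set of large stress.}
Split $|\bM|$ into its parts on $S$ and on $U\setminus S$, with $S$ from
Lemma~\ref{thin}. This gives
\[
\int_V\min\{|\bM|^r,\lambda\}\dx\le\lambda|S+B_r|+|\bM|(U\setminus S)
\le o(1)+C\eta^2.
\]
The functions $|\bT|^r$ converge in $L^1(V)$, so
$\lambda|\{x\in V:|\bT|^r>\lambda/2\}|\to0$. Therefore
\begin{equation}\label{small}
\limsup\Big(\lambda|A|+\int_V\min\{|\bM|^r,\lambda\}\dx\Big)\le C\eta^2.
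\end{equation}

\medskip\noindent\emph{Step 2: the commutator.}
Put $\bH:=(\bN(\bD))^r$, $\bZ:=\bSig^r-m\bH$ and $b:=r^{-2}(o_{2r}^2\mu)^r$. By
\eqref{M2}, $\int_Vb\dx\le C$. For $y\in B_r(x)$ we have
$B_r(x)\subset B_{2r}(y)$, and hence
\[
|\bH(x)-\bN(\overline\bD(y))|+r|\nabla\bH(x)|\le Co_{2r}(y).
\]
We integrate this inequality and its square against
$\kappa_r(x-y)\dd\mu(y)$. With \eqref{dec} and the Cauchy--Schwarz inequality
we obtain
\begin{equation}\label{comm}
m|\nabla\bH|^2\le Cb,\qquad|\bZ|\le C(o_{2r}\mu)^r+|\bR(\bT)|^r,\qquad
(o_{2r}\mu)^r\le r\sqrt{mb}.
\end{equation}

Under (H3), $\omega(t)$ increases and $\omega(t)/(e+t)$ decreases, so
$\omega(t)\le C\omega(\lambda)(1+t/\lambda)$. On $A'$ it follows that
\[
|\bR(\bT)|^r\le C\omega(\lambda)\le C\lambda s^{-a/2}\le C\lambda r/\eta.
\]

Under (H4), $\bR$ is bounded and vanishes outside some ball $\{|\bS|\le s_0\}$.
Call $y$ \emph{high} if $y\in\mathcal N$ or $|\bT(y)|>2s_0$. If $y$ is high and
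$\bR(\bT(y'))\ne\mathbf0$, then $|\bD(y')-\overline\bD(y)|\ge c$. So
$|\bR(\bT)|^r(x)\le Co_{2r}(y)$ for every high $y\in B_r(x)$. For $x\in A'$ and
large $s$, the high points contribute at least $\lambda-2s_0\ge1$ to $m(x)$.
Averaging over them gives $|\bR(\bT)|^r\le C(o_{2r}\mu)^r$ on $A'$.

In both cases we conclude that
\begin{equation}\label{Z}
|\bZ|\le Cr\sqrt\lambda\,\big(\sqrt b+\sqrt\lambda/\eta\big)\qquad\text{on }A'.
\end{equation}

\medskip\noindent\emph{Step 3: truncation.}
Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put $\psi:=\zeta(m/\lambda)$. Testing $-\diver\bSig^r=\bg^r$ with
$\psi\bz$ gives
\begin{equation}\label{trunc}
\int\psi\,(\bSig^r\cdot\nabla\bz-\bg^r\cdot\bz)\dx
=-\int\bz\cdot\bH\,m\nabla\psi\dx-\int\bz\cdot\bZ\nabla\psi\dx.
\end{equation}
We have $\psi=1$ on $V\setminus A$, $|A|\to0$, and
$\psi|\bM^r|\le\min\{|\bM|^r,2\lambda\}$. By \eqref{small}, the left-hand side
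therefore equals
$\int(\bT\cdot\nabla\bz-\bg\cdot\bz)\dx+O(\eta^2)+o(1)$.

Next, $m\nabla\psi=\nabla\Theta(m)$, where
$\Theta(m):=\int_0^m(t/\lambda)\zeta'(t/\lambda)\dd t$ satisfies
$|\Theta(m)|\le C\lambda1_A$ on $V$. We integrate by parts and use
\eqref{comm} to obtain
\[
\Big|\int\bz\cdot\bH\,m\nabla\psi\dx\Big|\le C\lambda\int_A(1+|\nabla\bH|)\dx
\le C\lambda|A|+C(\lambda|A|)^{1/2}.
\]
Finally, $\nabla\psi$ vanishes on $V\setminus A'$. By \eqref{gradm}, \eqref{Z}
and H\"older's inequality,
\[
\int_V|\bZ||\nabla\psi|\dx
\le C\int_A\Big(\sqrt b+\frac{\sqrt\lambda}\eta\Big)\lambda^{1/4}\widetilde m^{1/4}\dx
\le C\Big(1+\frac{(\lambda|A|)^{1/2}}\eta\Big)(\lambda|A|)^{1/4}.
\]
Passing to the limit in \eqref{trunc} with the help of \eqref{small}, we find
\[
\Big|\int_\Omega\bT\cdot\nabla\bz-\bg\cdot\bz\dx\Big|\le C\sqrt\eta.
\]
Since $\eta$ is arbitrary, $-\diver\bT=\bg$. This proves Theorem~\ref{T2}.\qed

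\section{Stress concentration: proof of Theorem~\ref{T3}}\label{S5}

Fix $a>2$, so that $\gamma:=2/a<1$. We perturb a radial law so that the normal
traction can jump across a curved surface on which the strain is saturated. The
jump is balanced by a surface tension, and this tension is the measure $\bM$.

\subsection{The constitutive law}

For $|\bB|\le1$ put $p:=\det\bB$, $q:=1-|\bB|^2$, $H:=\sqrt{p^2+q^2}$, and
\[
W(\bB):=\frac a{2(a-1)}\big(1-q^{1-1/a}\big)+c_0(H-1).
\]
Set $W:=\infty$ for $|\bB|>1$. The function $W$ is isotropic and smooth in the
open unit ball, where
\begin{equation}\label{DW}
\nabla W=q^{-1/a}\bB+c_0\,\frac{p\operatorname{cof}\bB-2q\bB}H.
\end{equation}
The last fraction is bounded, and
\[
D^2W=q^{-1/a}\mathrm{Id}+\tfrac2aq^{-1-1/a}\,\bB\otimes\bB
+c_0\,\frac{pD^2p+qD^2q}H+c_0\,\frac{(q\nabla p-p\nabla q)^{\otimes2}}{H^3}.
\]
The third term is $O(c_0)$. The fourth is nonnegative and at most $C/q$. Hence,
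for every sufficiently small $c_0>0$,
\[
\tfrac12q^{-1/a}\mathrm{Id}\le D^2W\le Cq^{-1-1/a}\mathrm{Id},\qquad
cq^{-1/a}\le1+|\nabla W|\le Cq^{-1/a}.
\]
So $\nabla W$ is a diffeomorphism of the open unit ball onto $\Sy$. Also
$W(\mathbf0)=0$ and $\nabla W(\mathbf0)=\mathbf0$. Therefore $F:=W^*$ is smooth
and isotropic, satisfies \eqref{A} and \eqref{ell}, and has
$\bG^{-1}=\nabla W$ and $F^*=W$.

\subsection{A steady state with singular stress}

We use coordinates $x=(\varrho\cos\theta,\varrho\sin\theta,x'')$ near
$x_0:=(1,0,\dots,0)$, and put
\[
s:=\varrho-1,\qquad\mathcal C:=\{s=0\},\qquad
\bPi:=\mathbf I-\be_\varrho\otimes\be_\varrho,\qquad
\kappa:=(d-1)^{-1/2},\qquad A:=\frac\kappa{2(1-\gamma)}.
\]
Let $Y(\theta)$ and $Z(\theta)>0$ be the smooth solution, near $\theta=0$, of
\begin{equation}\label{ode}
2\kappa(A+Y')+4A^2+2Y^2=-Z,\qquad\kappa Z'=(a-2)YZ,\qquad Y(0)=0,\quad Z(0)=1.
\end{equation}
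Define
\[
\bv:=\kappa\big(\varrho\theta\,\be_\theta+(0,0,x'')\big)
+s^2\big(A\be_\varrho+Y(\theta)\be_\theta\big),\qquad\bD:=\beps(\bv).
\]
The $x''$-block of $\bD$ is $\kappa\mathbf I$. Its other nonzero components are
\[
D_{\varrho\varrho}=2As,\qquad
D_{\varrho\theta}=sY-\frac{s^2Y}{2\varrho},\qquad
D_{\theta\theta}=\kappa+\frac{s^2(A+Y')}\varrho.
\]
Thus $\bD=\kappa\bPi$ and $|\bD|=1$ on $\mathcal C$. By the first equation in
\eqref{ode},
\[
q(\bD)=s^2\widetilde q,\qquad p(\bD)=s\,\widetilde p,
\]
where $\widetilde q$ and $\widetilde p$ are smooth, with $\widetilde q=Z$ and
$\widetilde p=2A\kappa^{d-1}$ on $\mathcal C$. Choose $\ell<1/4$ so that both
are positive on $\overline{B_{2\ell}(x_0)}$, and let $\Omega:=B_\ell(x_0)$.

Off $\mathcal C$ we have $|\bD|<1$. By \eqref{DW}, the stress
$\bT^*:=\bG^{-1}(\bD)$ equals $\bT^0+\bT^1$, where
\[
\bT^0=|s|^{-\gamma}\,\widetilde q^{\,-1/a}\bD,\qquad
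\bT^1=c_0\operatorname{sign}(s)\,
\frac{\widetilde p\operatorname{cof}\bD-2s\widetilde q\,\bD}
{\sqrt{\widetilde p^{\,2}+s^2\widetilde q^{\,2}}}.
\]
Since $\gamma<1$, $\bT^*$ is integrable. We now compute its divergence.

The traction $\bT^0\be_\varrho$ is $O(|s|^{1-\gamma})$, so $\diver\bT^0$ has no
part on $\mathcal C$. Its $x''$-components vanish. With $b:=Z^{-1/a}$, the other
two components are
\begin{align*}
\partial_\varrho T^0_{\varrho\varrho}
+\frac{\partial_\theta T^0_{\varrho\theta}+T^0_{\varrho\varrho}-T^0_{\theta\theta}}\varrho
&=|s|^{-\gamma}\,b\,\big(2A(1-\gamma)-\kappa\big)+O(|s|^{1-\gamma}),\\
\partial_\varrho T^0_{\varrho\theta}
+\frac{\partial_\theta T^0_{\theta\theta}+2T^0_{\varrho\theta}}\varrho
&=|s|^{-\gamma}\big((1-\gamma)bY+\kappa b'\big)+O(|s|^{1-\gamma}).
\end{align*}
Both leading terms vanish, by the choice of $A$ and by the second equation in
\eqref{ode}. So $\diver\bT^0$ is bounded.

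The field $\bT^1$ is smooth up to $\mathcal C$ from either side, with limits
$\pm c_0\kappa^{d-1}\be_\varrho\otimes\be_\varrho$. Let $\mathcal H$ be surface
measure on $\mathcal C$. Then $\diver\bT^1$ is a bounded function plus
$2c_0\kappa^{d-1}\be_\varrho\mathcal H$. Since
$\diver(\bPi\mathcal H)=-\be_\varrho\mathcal H$, the measure
$\bM:=2c_0\kappa^{d-1}\bPi\mathcal H$ satisfies
\begin{equation}\label{steady}
-\diver(\bT^*+\bM)=:\bg^*\in L^\infty(B_{2\ell}(x_0)),\qquad
\bM=\bD|\bM|,\qquad\diver\bM\ne\mathbf0\ \text{ in }\Omega.
\end{equation}

\subsection{The safety strain condition}

The field $\bz_0:=(\ell^2-|x-x_0|^2)(x-x_0-d\,\be_\varrho)$ vanishes on
$\partial\Omega$. On $\mathcal C\cap\overline\Omega$ we have
$\bPi\cdot\nabla\be_\varrho=1$, and so
\[
\bPi\cdot\beps(\bz_0)=-2|\bPi(x-x_0)|^2-(\ell^2-|x-x_0|^2)<0.
\]
The inequality is strict because $\bPi(x-x_0)\ne\mathbf0$ at points $x\ne x_0$
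of this set. Thus $\bD\cdot\beps(\bz_0)<0$ near $\mathcal C\cap\overline\Omega$,
while $|\bD|$ stays away from $1$ on the rest of $\overline\Omega$. For small
$\eta>0$, the field $\bE:=\beps(\bv+\eta\bz_0)$ therefore satisfies
$\max_{\overline\Omega}|\bE|<1$. We take $\bu_0:=(\bv+\eta\bz_0)/\alpha$. Then
$\Phi^t=\Phi$ does not depend on time.

We claim that $\bg^*\in\partial\Phi(\bw^*)$, where $\bw^*:=-\eta\bz_0$. Suppose
that $\Phi(\bw^*+\bz)<\infty$, and extend $\bz$ by zero. Then
$|\bD+\beps(\bz)|\le1$ a.e.\ in $B_{2\ell}(x_0)$. Test \eqref{steady} with a
mollification $\bz^r$. On $\mathcal C$ we have
$\bD\cdot\beps(\bz^r)\le1-\bD\cdot\bD^r$, and the right-hand side tends to zero
uniformly on the supports. Letting $r\to0$ and using the convexity of $W$, we get
\[
(\bg^*,\bz)\le\int_\Omega\bT^*\cdot\beps(\bz)\dx\le\Phi(\bw^*+\bz)-\Phi(\bw^*).
\]
This proves the claim.

\subsection{Reaching the singular state in finite time}

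We use the following theorem \cite[Chapter~III]{Br}. If $\Psi$ is a proper,
convex, lower semicontinuous functional on a Hilbert space $\mathcal X$ and
$\Psi(\mathbf0)<\infty$, then there is $\bw\in W^{1,2}(0,T;\mathcal X)$ with
$\bw(0)=\mathbf0$ and $-\bw'\in\partial\Psi(\bw)$ a.e. We apply it in
$L^2(\Omega)$ to
\[
\Psi(\bz):=\Phi(\bz)-(\bg^*,\bz)+L\|\bz-\bw^*\|,\qquad L:=2\|\bw^*\|/T.
\]
As long as $\bw\ne\bw^*$, the sum rule gives
\[
\bg:=\bg^*-\bw'-L\frac{\bw-\bw^*}{\|\bw-\bw^*\|}\in\partial\Phi(\bw).
\]
By monotonicity, $(\bg-\bg^*,\bw-\bw^*)\ge0$, and so $\ddt\|\bw-\bw^*\|\le-L$.
Hence $\bw$ reaches $\bw^*$ at some time $t_1\le T/2$. For $t>t_1$ we set
$\bw:=\bw^*$ and $\bg:=\bg^*$.

Define $\by$ by \eqref{yw}, and put $\bu:=\bu_0+\by$ and
$\bef:=\bg+\partial_{tt}\bu\in L^2(Q)$. The data satisfy \eqref{D}, and $\bu$ is
their relaxed solution. For $t>t_1$ its stress is $\bT^*$, and \eqref{steady} gives
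\[
\partial_{tt}\bu-\diver\bT^*-\bef=\diver\bM\ne\mathbf0.
\]
By Theorem~\ref{T1}, no weak solution exists. This proves Theorem~\ref{T3}.\qed

\begin{remark}\normalfont
Lemmas~\ref{stress} and~\ref{dens} and Sections~\ref{S3} and~\ref{S4} use only
the inclusion $\bg\in\partial\Phi(\bw)$ at one time. Applied to the minimizer of
$\Phi-(\bg,\cdot)$, they prove Theorem~\ref{T2} also for the steady Dirichlet
problem $-\diver\bT=\bg\in L^2(\Omega)$, $\beps(\bv)=\bG(\bT)$ under the safety
strain condition. For $a>2$, \eqref{steady} shows that this problem can have no
solution with integrable stress, even with a bounded force and smooth boundary
data.
\end{remark}

\end{document}
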